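\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SPOT}{\mathrm{SPOT}}
\newcommand{\SAFE}{\mathrm{SAFE}}
\newcommand{\Gon}{\Gamma_{\mathrm{on}}}
\newcommand{\Goff}{\Gamma_{\mathrm{off}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\title{Online Contracts with On-the-Spot Effort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online multi-agent contracts in which each agent chooses its hidden effort at the moment it arrives. For submodular rewards, D\"utting, Feldman, Gal-Tzur and Kesselheim obtained a constant competitive ratio when effort can be postponed until all offers are known. They also proved a nearly logarithmic lower bound for \emph{safe} policies, under which working on arrival is optimal however the future unfolds. We show that early decisions are not the cause of this loss. If agents evaluate future arrivals in expectation, there is a $42$-competitive policy under which every hired agent works on arrival, and finds it optimal to do so whatever the other hired agents do. Our main result is that, with confidential offers, this requires no prior at all: under random arrival order, or given a single sample, a polynomial-time policy is $O(1)$-competitive and satisfies every incentive constraint exactly. We then determine, up to constant factors, the optimal on-the-spot utility of every instance with an XOS reward, even when agents have many actions. It follows that a class of XOS rewards admits a constant competitive ratio if and only if it admits a constant prophet inequality under a knapsack constraint. Finally, we show that averaging over arrivals is necessary, as averaging over the principal's coins alone loses a factor of $\Omega(\sqrt{\log n/\log\log n})$.
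\end{abstract}

\section{Introduction}

A principal who staffs a project over time can rarely wait for the whole team before work begins. A contributor shows up, is promised a share in the project's success, works or shirks, and moves on. The share motivates the contributor only in proportion to its marginal contribution to the \emph{final} team, and later hires may erase that contribution. Every offer therefore weakens incentives that were given earlier.

D\"utting, Feldman, Gal-Tzur and Kesselheim~\cite{DFGK26} introduced a Bayesian model of this problem, in which the principal competes with a prophet who knows in advance which agents are available. Their $174$-competitive policy for submodular rewards makes offers online, but the agents choose their efforts only after the last offer, and some hired agents free-ride. To capture effort on arrival they define \emph{safe} policies, which must keep every hired agent's marginal contribution high in every realization. They show that safe policies lose a factor of $\Omega(\log n/(\log\log n)^2)$, even in random order, and they read this as the cost of deciding on the spot.

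Safety, however, asks for two things: that agents decide early, and that they never regret the decision. An agent who maximizes expected utility needs only the first. This leaves a basic question open. For which rewards can a principal compete with the prophet when both hiring and effort are online?

We answer this question for all XOS rewards. For submodular rewards the answer is positive, with no free riding, with no need for agents to predict each other's behavior, and even without a prior.

\subsection{Our Model}

We keep the primitives of~\cite{DFGK26}. Agents arrive one at a time, agent $i$ is irrevocably offered a share $\alpha_i$, and the principal earns $(1-\sum_i\alpha_i)f(S)$, where $S$ is the set of agents who work. Each agent must choose its effort on arrival. We call a policy \emph{interim-safe} if every hired agent $i$ satisfies
\[
\alpha_i\cdot \E[\,\text{marginal contribution of $i$ to the final hired team}\mid \text{what $i$ knows on arrival}\,]\;\ge\; c_i,
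\]
where $c_i$ is its cost of effort. For submodular $f$, working is then optimal for $i$ no matter which of the other hired agents work. We also treat a more general model, in which each agent arrives with a random menu of actions.

\subsection{Our Results}

Our first result shows that the lower bound for safe policies disappears under interim incentives.

\medskip\noindent
\textbf{Main Result 1} (Theorem~\ref{thm:42})\textbf{.} For submodular rewards there is a $42$-competitive interim-safe policy. It remains interim-safe if every agent observes all earlier arrivals and offers.
\medskip

This policy uses the prior to assess how likely each agent is to be made redundant. One might expect that to be unavoidable. Finitely many samples can always miss an agent's future substitutes, whereas an incentive constraint must hold exactly, for every agent and every distribution. Our main result shows otherwise.

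\medskip\noindent
\textbf{Main Result 2} (Theorem~\ref{thm:free})\textbf{.} For submodular rewards and confidential offers, there is a polynomial-time, $O(1)$-competitive, interim-safe policy that needs no prior when agents arrive in random order. In a fixed adversarial order, one sample of the set of active agents suffices.
\medskip

In the random-order model the guarantee holds even if every agent knows the whole instance and the principal knows none of it in advance. We next characterize the rewards for which on-the-spot contracting is possible. Let $\kappa(f)$ be the worst-case ratio between a prophet and an online algorithm that maximize $f$ under a knapsack constraint. This quantity involves no incentives.

\medskip\noindent
\textbf{Main Result 3} (Theorem~\ref{thm:xos})\textbf{.} For XOS rewards and arbitrary menus, on every instance, interim-safe policies are within a constant factor of the best on-the-spot equilibrium of any policy. The worst-case competitive ratio for $f$ lies between $\Omega(\kappa(f))$ and $O(\kappa(f)^2)$.
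\medskip

The square cannot be removed. The theorem gives constant ratios for submodular rewards with combinatorial actions, and for non-submodular rewards such as the maximum weight of a bipartite matching whose edges are the agents. It also shows that, with on-the-spot effort, the separation between submodular and XOS rewards is entirely a feature of the underlying selection problem. Our last result locates the source of the lower bound for safe policies.

\medskip\noindent
\textbf{Main Result 4} (Theorem~\ref{thm:lb})\textbf{.} If incentives must hold for every realization of the arrivals, even just in expectation over the principal's coins, then coverage rewards force a ratio of $\Omega(\sqrt{\log n/\log\log n})$.
\medskip

Interim safety is weaker than safety, so our results are consistent with those of~\cite{DFGK26}, and we do not settle their question of which rewards admit good \emph{safe} policies. The policies behind Main Results 1 and 3 come from dynamic programs, and we do not claim that they are efficient. The constant in Main Result 2 is large.

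\subsection{Our Techniques}

With a known prior, we maximize the expected value of the potential $f(S)-\sum_{i\in S}c_i/\alpha_i$ over \emph{policies} that respect a budget. A profitable deviation at any history would be a better policy, so the maximizer is interim-safe. If shares are proportional to $\sqrt{c_i}$, the budget and the cost term become a single knapsack constraint with weights $\sqrt{c_i}$. For the converse, we cut an arbitrary equilibrium into blocks at stopping times, and observe that each block is an online knapsack algorithm.

Without a prior, the natural idea is to hire an agent only if it remains useful alongside a sample of its competitors. This fails. If an agent survives its competitors with small probability $\sigma$, it is hired with probability $\sigma$, but is both hired and useful only with probability $\sigma^2$. We repair this with two secret random choices.

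The first is the rate $\eps$ at which both the sampled and the real competitors are thinned. Together they form a single sample at twice the rate. For uniform $\eps$, a change of variables shows that surviving both is at least a quarter as likely as surviving the sample alone. This holds for each agent separately, however rarely it is hired.

The second choice deals with agents whose contribution is $2^k$ times their price. A crowd of less efficient agents can make them redundant, and excluding that crowd may forfeit most of the reward. We exclude it only with probability about $2^{-k}$. The efficient agent is then rarely pivotal, but the stakes are high enough to cover its cost.

\subsection{Related Work}

\paragraph{Online Contracts.}
The closest work is~\cite{DFGK26}, from which we take the model, the benchmark and the idea of hiring greedily against prices. Lavi et al.~\cite{L26} study adversarial arrivals where the principal may dismiss agents and contracts are signed at the end. In~\cite{FGRT26} the agents are known in advance and produce individual outcomes, and the principal chooses whom to approach next.

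\paragraph{Combinatorial Multi-Agent Contract Design.}
The offline problem goes back to~\cite{BFNW12}. Prices proportional to $\sqrt{c_i}$ are due to~\cite{DEFK23}. The potential function appears in~\cite{DDPP24,DEFK25}, and~\cite{DEFK26} uses it to compare equilibrium notions for XOS rewards. Our treatment of an agent with a large share (Lemma~\ref{lem:decomp}) and our bound for all equilibria (Proposition~\ref{prop:all}) adapt arguments of~\cite{DEFK25,DEFK26} to incomplete information. That an optimal team policy admits no individual improvement is a classical observation~\cite{Rad62}.

\paragraph{Prophet Inequalities and Secretary Problems.}
Constant prophet inequalities for submodular objectives are known~\cite{RS17,CL21}; we include a short proof of the version with menus that we need. Filtering arrivals by a greedy run on a sample follows~\cite{KP09,FZ18}, and passing from secretary algorithms to a single sample follows~\cite{AKW14}. Our hard instances build on the groups of~\cite{BIK07} and the trees of~\cite{IW11,GHKSV14}, both also used in~\cite{DFGK26}.

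\paragraph{Bayesian Incentives.}
The contrast between interim safety and safety parallels the one between Bayesian~\cite{HL10} and dominant-strategy~\cite{CIL12} reductions in mechanism design. Confidential random offers are used in~\cite{HLR21} to eliminate bad equilibria. Our random cutoff is similar in spirit to the hidden exploration of~\cite{MSS15}.

\section{Model and Preliminaries}

This section defines the model and interim safety, and collects the lemmas that later sections share.

\subsection{Online model and timeline}

Agents arrive in the order $1,\dots,n$. Agent $i$ owns a finite set of actions $N_i$. These sets are disjoint with union $N$, and action $a$ costs $c_a>0$. The reward $f:2^N\to\mathbb{R}_{\ge0}$ is monotone with $f(\emptyset)=0$. Scaling $f$ and $c$ together turns $f$ into a success probability and changes no ratio. We write $f(a)=f(\{a\})$, $f(X\mid Y)=f(X\cup Y)-f(Y)$, and $c(X)=\sum_{a\in X}c_a$, and we use the last convention for other vectors as well.

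On arrival, agent $i$ reveals a random \emph{menu} $A_i\subseteq N_i$. The menus are independent, and $A$ is their union. The agent takes one action from its menu or shirks at no cost. A \emph{profile} is a set $S\subseteq A$ in which each $S_i=S\cap N_i$ has at most one element; we write $S_{-i}=S\setminus N_i$. The model of~\cite{DFGK26} is the case of \emph{binary actions}, $N_i=\{i\}$, where $i$ is \emph{active} if $i\in A$. The combinatorial actions of~\cite{DEFK25} are obtained by treating each bundle as one action, which preserves both submodularity and the XOS property.

An \emph{online policy} chooses a share $\alpha_i\ge0$ and a recommendation $T_i\subseteq A_i$ with $|T_i|\le1$, as functions of $A_1,\dots,A_i$ and of a random seed $\xi$ independent of the menus. It never promises more than the whole reward, so $\sum_i\alpha_i\le1$. Agent $i$ is \emph{hired} if $\alpha_i>0$. We write $T=\bigcup_iT_i$.

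Agent $i$ chooses $S_i$ as a function of its \emph{information} $I_i$, which includes $A_i$, $\alpha_i$ and $T_i$. Effort is hidden, so changing $S_i$ affects nobody's information. The random profile $S$ is an \emph{equilibrium} if for every $i$ and every alternative choice $B_i$ that is a function of $I_i$,
\begin{equation}\label{eq:eq}
\alpha_i\,\E[f(S)\mid I_i]-c(S_i)\;\ge\;\alpha_i\,\E[f(S_{-i}\cup B_i)\mid I_i]-c(B_i).
\end{equation}
Play is \emph{on the spot} if each $I_i$ is a function of $A_1,\dots,A_i$ and $\xi$. The seed may contain the agents' own coins.

The principal's utility is $\E[(1-\sum_i\alpha_i)f(S)]$. Let $\SPOT$ be its supremum over all online policies, all on-the-spot information and all equilibria. The prophet sees $A$ and chooses the best contract and pure equilibrium; its expected utility is $\OPT$. With binary actions,
\[
\OPT=\E\Big[\max_{S\subseteq A}g(S)\Big],\qquad g(S)=\Big(1-\sum_{i\in S}\frac{c_i}{f(i\mid S-i)}\Big)f(S).
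\]

\subsection{Interim-safe policies}

\begin{definition}
A policy is \emph{interim-safe} for given information if every hired agent is recommended an action and $S=T$ is an equilibrium. It is \emph{publicly interim-safe} if this holds for $I_i=(A_1,\dots,A_i,\xi)$. The supremum of the utility of publicly interim-safe policies is $\SAFE$.
\end{definition}

By averaging, a policy stays interim-safe when agents are told less. With binary actions $T$ is the set of hired agents, and the condition is that whenever $i$ is hired,
\begin{equation}\label{eq:interim}
\alpha_i\,\E[f(i\mid T-i)\mid I_i]\ge c_i .
\end{equation}
The safe policies of~\cite{DFGK26} are those satisfying \eqref{eq:interim} for $I_i=(A,\xi)$. Their dominance property carries over.

\begin{observation}
With binary actions and submodular $f$, under an interim-safe policy, working is a best response for a hired agent against all strategies of the other hired agents.
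\end{observation}
\begin{proof}
Agents who are not hired strictly prefer to shirk. So $S_{-i}\subseteq T-i$, and $f(i\mid S_{-i})\ge f(i\mid T-i)$ in every realization.
\end{proof}

\subsection{Classes of reward functions}

A function is \emph{submodular} if $f(a\mid X)\ge f(a\mid Y)$ whenever $X\subseteq Y$, and \emph{XOS} if it is a maximum of non-negative additive functions. Coverage functions are submodular, monotone submodular functions are XOS, and XOS functions are subadditive. Every XOS function satisfies~\cite{FKL12,DEFK23}
\begin{equation}\label{eq:xos}
\sum_{a\in X}f(a\mid Y-a)\le f(X)\qquad\text{for all }X\subseteq Y.
\end{equation}
All rewards in this paper are XOS.

\subsection{Toolbox}

\paragraph{A single agent.}
Let $v_i$ be the best utility obtainable by hiring only agent $i$, given $A_i$, and let $V=\E[\max_iv_i]$. With binary actions, $v_i=(f(i)-c_i)^+$ for active $i$. Let $\tau$ be the optimal stopping value of the sequence $v_1,\dots,v_n$. A policy that hires one agent and recommends its best response is publicly interim-safe, so $\SAFE\ge\tau$. Call an action \emph{cheap} if $c_a\le f(a)/2$, and let $M$ be the expected maximum of $f(a)$ over cheap $a\in A$.

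\begin{lemma}\label{lem:single}
$\sum_i\E[(v_i-\tau)^+]\le\tau$, $V\le2\tau$, and $M\le12V$.
\end{lemma}
\begin{proof}
The stopping values $\tau_i$ of the suffixes satisfy $\tau_i-\tau_{i+1}=\E[(v_i-\tau_{i+1})^+]\ge\E[(v_i-\tau)^+]$. Summing gives the first claim. The second, which is the classic prophet inequality~\cite{KS78}, follows from $\max_iv_i\le\tau+\sum_i(v_i-\tau)^+$. If $a\in A_i$ is cheap, a best response $B$ to the share $3/4$ has $\frac34f(B)\ge\frac34f(a)-c_a\ge\frac14f(a)$. Hence $v_i\ge f(B)/4\ge f(a)/12$.
\end{proof}

\paragraph{Knapsack selection.}
Give action $a$ the \emph{weight} $\sqrt{c_a}$, and let $w(S)=\sum_{a\in S}\sqrt{c_a}$. An \emph{online rule} picks a profile $R$, with $R_i$ a function of $A_1,\dots,A_i$ and $\xi$, ignoring incentives. For $b>0$, let $Q(b)$ be the maximum of $\E[f(R)]$ over online rules that always have $w(R)\le b$. Let $P(b)$ be the same maximum when $R$ may depend on all menus. Define
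\[
\Gon=\sup_{b>0}\Big(\big(\sqrt{Q(b)}-b\big)^+\Big)^2,\qquad \Goff=\sup_{b>0}\Big(\big(\sqrt{P(b)}-b\big)^+\Big)^2 .
\]
For every $b$ we then have
\begin{equation}\label{eq:gamma}
Q(b)\le(\sqrt{\Gon}+b)^2\le2\Gon+2b^2,\qquad P(b)\le2\Goff+2b^2.
\end{equation}

For $C\subseteq N$, let $Q^+_C(b)$ be the best value of an online rule that uses only actions in $C$ and stops as soon as its weight exceeds $b$, keeping the action that overflows. Dropping that action shows that $Q^+_C(b)\le Q(b)+\E[\max_{a\in A\cap C}f(a)]$. In particular,
\begin{equation}\label{eq:plus}
Q_C^+(b)\le\begin{cases}Q(b)+M&\text{if all actions in $C$ are cheap,}\\ 3Q(b)&\text{if all actions in $C$ have weight at most $b$,}\end{cases}
\end{equation}
where the second case uses the classic prophet inequality.

\begin{lemma}\label{lem:renewal}
Every online rule $R$ that uses only actions in $C$ satisfies
$\E[f(R)]\le(1+\E[w(R)]/b)\,Q^+_C(b)$.
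\end{lemma}
\begin{proof}
Cut the agents into consecutive blocks, closing a block as soon as the weight picked in it exceeds $b$. There are at most $1+w(R)/b$ blocks. Whether the $j$th block exists, and where it starts, is determined by $\xi$ and the menus before it. Conditioned on these, the remaining menus have their original distribution, so the picks in the block have expected value at most $Q_C^+(b)$. Sum over $j$ and use subadditivity.
\end{proof}

\paragraph{Decomposing an equilibrium.}
The next lemma applies to any information, including the prophet's.

\begin{lemma}\label{lem:decomp}
Let $S$ be an equilibrium, and let $L$ be the union of the $S_i$ with $\alpha_i\le1/2$. Then:
\begin{enumerate}
\item[(a)] All actions in $L$ are cheap.
\item[(b)] $\E[w(L)^2]\le\E[f(L)]$. For the prophet's equilibrium, $w(L')^2\le f(L')$ for all $L'\subseteq L$ in every realization.
\item[(c)] The principal's utility is at most $2V+2\,\E[f(L)]$.
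\end{enumerate}
\end{lemma}
\begin{proof}
Taking $B_i=\emptyset$ in \eqref{eq:eq} gives $c(S_i)\le\alpha_i\E[f(S_i\mid S_{-i})\mid I_i]\le\alpha_if(S_i)$, which proves (a). Divide the first inequality by $\alpha_i$ and sum over the agents acting in $L$. By \eqref{eq:xos}, the sum of $c(S_i)/\alpha_i$ over these agents has expectation at most $\E[f(L)]$. By Cauchy--Schwarz and $\sum_i\alpha_i\le1$, this sum is at least $w(L)^2$. For the prophet no expectation is needed and we may sum over any $L'\subseteq L$. This proves (b).

For (c), if no share exceeds $1/2$, then the realized utility is at most $f(S)=f(L)$. Otherwise exactly one agent $i$ has $\alpha_i>1/2$, and $S_{-i}=L$. Let $\alpha'=(1+\alpha_i)/2$, and let $B$ be a best response of $i$ to $\alpha'$ when acting alone. By \eqref{eq:eq}, and by the choice of $B$ together with $f(S_i)\ge f(S)-f(L)$,
\begin{align*}
\alpha_i\E[f(S)\mid I_i]-c(S_i)&\ge\alpha_if(B)-c(B),\\
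\alpha'f(B)-c(B)&\ge\alpha'\,\E[f(S)-f(L)\mid I_i]-c(S_i).
\end{align*}
Add these, and use $\alpha'-\alpha_i=1-\alpha'=(1-\alpha_i)/2$ and $(1-\alpha')f(B)\le v_i$. We get
\[
(1-\alpha_i)\,\E[f(S)\mid I_i]\le2v_i+2\,\E[f(L)\mid I_i].
\]
The events $\{\alpha_i>1/2\}$ are disjoint and each is determined by $I_i$, so (c) follows by taking expectations.
\end{proof}

\section{\boldmath Constant Competitive Ratio for Submodular $f$}

In this section the prior is known and nothing about the past is hidden from the agents, apart from effort.

\begin{theorem}\label{thm:42}
With binary actions and submodular $f$, there is a deterministic publicly interim-safe policy with utility at least $\OPT/42$.
\end{theorem}

We first turn any knapsack rule into an interim-safe policy, and then compare knapsack rules with the prophet. Both steps allow arbitrary menus.

\subsection{From Selection to Incentives}

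Define the \emph{potential} of a policy as $\Phi=\E\big[f(T)-\sum_{i:\alpha_i>0}c(T_i)/\alpha_i\big]$.

\begin{lemma}\label{lem:potential}
For every $b>0$ and $s\in(0,1)$ there is a deterministic publicly interim-safe policy with $\sum_i\alpha_i\le s$ and $\Phi\ge Q(b)-b^2/s$. Consequently $\SAFE\ge\Gon$. Likewise, $\OPT\ge\Goff$.
\end{lemma}
\begin{proof}
Consider the deterministic online policies whose shares lie in $\{0\}\cup\{s\sqrt{c_a}/b:a\in N\}$, sum to at most $s$, and are positive exactly when $T_i\ne\emptyset$. There are finitely many; let $\pi$ maximize $\Phi$ among them.

One of these policies follows an optimal deterministic rule $R$ for $Q(b)$ and offers $s\sqrt{c_a}/b$ for each $a\in R$. Its cost term is $(b/s)\,w(R)\le b^2/s$. So $\pi$ has $\Phi\ge Q(b)-b^2/s$.

Suppose that at a history $(A_1,\dots,A_i)$ of probability $p>0$, a hired agent $i$ gains $\Delta>0$ by choosing $B_i$ in place of $T_i$. Change the recommendation at this history to $B_i$, and withdraw the share if $B_i=\emptyset$. Keep every other decision unchanged as a function of the menus. The new policy is in the class, and its potential is larger by $p\Delta/\alpha_i$, a contradiction. Agents with zero share prefer to shirk. Hence $\pi$ is publicly interim-safe.

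Its utility is at least $(1-s)\Phi$. If $b<\sqrt{Q(b)}$, the choice $s=b/\sqrt{Q(b)}$ makes this at least $(\sqrt{Q(b)}-b)^2$. The same argument with decisions depending on all of $A$ gives $\OPT\ge\Goff$.
\end{proof}

\subsection{Comparing with the Prophet}

\begin{lemma}\label{lem:greedy}
Let $f$ be submodular, $C\subseteq N$, $b>0$ and $\lambda\ge2Q_C^+(b)/b$. Then
\[
\E\Big[\max_{\text{profiles }S\subseteq A\cap C}\big(f(S)-\lambda w(S)\big)\Big]\le\lambda b .
\]
\end{lemma}
\begin{proof}
Let $R_i$ maximize $f(R_i\mid R_{<i})-\lambda w(R_i)$ over $\emptyset$ and the singletons in $A_i\cap C$, where $R_{<i}$ is the set of earlier picks. For every profile $S\subseteq A\cap C$,
\[
f(S)\le f(R)+\sum_if(S_i\mid R_{<i})\le f(R)+\lambda w(S)+\big(f(R)-\lambda w(R)\big).
\]
By Lemma~\ref{lem:renewal}, $2\,\E[f(R)]\le\lambda b+\lambda\,\E[w(R)]$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:42}]
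If $\tau=0$, then no agent that can be active has $f(i)>c_i$, and $\OPT=0$. Otherwise scale $f$ and $c$ so that $\max\{\tau,\Gon\}=1$. By Lemma~\ref{lem:potential} it suffices to show that $\OPT<42$.

Cauchy--Schwarz and \eqref{eq:xos} give $w(S)^2\le f(S)\sum_{i\in S}c_i/f(i\mid S-i)$, that is, $g(S)\le f(S)-w(S)^2$. The function $f-w^2$ is subadditive on disjoint sets. We may therefore bound it separately on the agents $C$ of weight at most $1/4$ and on the others.

By \eqref{eq:gamma}, $Q_C^+(1)\le Q(5/4)\le81/16$. Apply Lemma~\ref{lem:greedy} with $b=1$ and $\lambda=81/8$. Since $w^2\ge\lambda w-\lambda^2/4$, the agents in $C$ contribute at most $\lambda+\lambda^2/4<36$ in expectation.

A set $S$ of $k$ active agents outside $C$ has
\[
f(S)-w(S)^2\le\sum_{i\in S}(f(i)-c_i)-\frac{k(k-1)}{16}\le\sum_{i}(v_i-1)^++k-\frac{k(k-1)}{16}\le\sum_i(v_i-\tau)^++\frac92 .
\]
By Lemma~\ref{lem:single} these agents contribute at most $11/2$. Thus $\OPT<41.5$.
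\end{proof}

Agents who learn more about the future, for instance by waiting until the end, may ignore their recommendations. The guarantee nevertheless survives.

\begin{proposition}\label{prop:all}
If $f$ is submodular, then for any information and every equilibrium $S$, a policy from Lemma~\ref{lem:potential} satisfies $\E[f(S)]\ge\Phi/2$.
\end{proposition}
\begin{proof}
Apply \eqref{eq:eq} with $B_i=T_i$ to each hired agent, divide by $\alpha_i$, and drop the agent's own cost $c(S_i)$. Summing gives
\[
\E\Big[\sum_if(S_i\mid S_{-i})\Big]\ge\E\Big[\sum_if(T_i\mid S_{-i})-\sum_{i:\alpha_i>0}\frac{c(T_i)}{\alpha_i}\Big].
\]
The left side is at most $\E[f(S)]$ by \eqref{eq:xos}. By submodularity, $\sum_if(T_i\mid S_{-i})\ge f(T)-f(S)$.
\end{proof}

So the policy of Theorem~\ref{thm:42} is $84$-competitive in \emph{every} equilibrium under \emph{every} timing with hidden effort, provided that an agent hired alone breaks ties in the principal's favor.

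\section{\boldmath Submodular $f$ without a Prior}

In this section actions are binary. In the \emph{random-order model}, an adversary fixes a set $J$ of agents, their costs, and a submodular $f$. Each agent arrives at an independent uniform time $t_i\in[0,1]$. The principal learns $c_i$ when $i$ arrives, and may query $f$ on sets of agents who have arrived. The benchmark is $\OPT=\max_{S\subseteq J}g(S)$. Offers are \emph{confidential}: agent $i$ sees only $t_i$ and $\alpha_i$, though it may know the whole instance.

\begin{theorem}\label{thm:free}
In the random-order model there is a polynomial-time, $O(1)$-competitive policy that is interim-safe on every instance. The same holds for independently active agents in a fixed order, if the principal has one independent sample of $A$ in place of the prior, and each agent sees only whether it is active and its own offer.
\end{theorem}

We use one external result, to estimate the scale of the instance. For a constant $\gamma_0\ge1$, there is a deterministic polynomial-time algorithm that, given value queries to a submodular $f$, finds a contract and equilibrium within a factor $\gamma_0$ of the offline optimum. A constant factor was first obtained in~\cite{DEFK23}, and~\cite{DLTW26} achieves $\gamma_0=2.311$. We count square roots as elementary operations.

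\subsection{The Policy}

Let $X_0,X_1,X_2,X_3$ be the agents who arrive in $[0,\frac12]$, $(\frac12,\frac34]$, $(\frac34,\frac78]$ and $(\frac78,1]$, respectively. Only agents in $X_3$ are ever hired. Fix an order on the agents' names, independent of their arrival times.

With probability $1/2$ the policy runs in \emph{single-agent mode}. It ranks agents by $v_i$, breaking ties by name, and hires the first agent of $X_3$ that has $v_i>0$ and outranks everyone outside $X_3$. The share is $c_i/f(i)$. Otherwise it runs in \emph{team mode}, as follows.

\begin{enumerate}
\item \textbf{Prices.} Let $\theta$ be the utility found by the offline algorithm on $X_0$. If $\theta=0$, hire nobody. Otherwise set $q_i=\sqrt{c_i\theta}/8$ and $\beta=2^{-13}\theta$. Agent $i\notin X_0$ is \emph{eligible} if $f(i)\le\beta$.

\item \textbf{Greedy scan.} Start with $G=\emptyset$. For $k$ decreasing to $0$, from a value so large that nobody passes the test below, go over the eligible agents not yet reached, in order of name. If $\mu(G)<\beta$ and $f(i\mid G)\ge2^kq_i$, then $i$ is \emph{reached}. It gets the \emph{level} $k_i=k$ and the \emph{score} $\mu_i=2^kq_i$, and it joins $G$ if $i\in X_1$. Let $H$ be the set of reached agents outside $X_1$.

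\item \textbf{Secret choices.} Let $\eta=1/144$. Independently draw $\eps$ uniformly from $[0,\eta]$, a cutoff $\ell\ge0$ with $\Pr[\ell=k]=2^{-k-1}$, and a uniform $u_i\in[0,1]$ for each agent. Let
\[
Z=\{i\in H\cap X_2:u_i\le\eps\},\qquad R=\{i\in H\cap X_3:u_i\le\eps\}.
\]

\item \textbf{Hiring.} For $W\subseteq H$, let $W^{\ge k}$ be its agents of level at least $k$. Say that $i\in H$ \emph{withstands} $W$ if
\[
\mu(W-i)\le\beta\qquad\text{and}\qquad f(i\mid W^{\ge k_i}-i)\ge\mu_i/4 .
\]
When $i\in R$ arrives, hire it if $k_i\ge\ell$, it withstands $Z$, and the agents hired so far have total score at most $\beta$. Its share is $\alpha_i=32c_i/q_i$.
\end{enumerate}

Agents outside $X_1$ do not influence the scan. So whether $i$ is reached, and at which level, can be computed from $X_1\cup\{i\}$ when $i$ arrives. The number of levels is logarithmic in $\max_if(i)/q_i$. The policy is therefore online and runs in polynomial time.

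Every score satisfies $q_i\le\mu_i\le f(i)\le\beta$, so $\mu(G)\le2\beta$ and $\mu(T)\le2\beta$. Since $\alpha_i=q_i/(4\beta)$, the shares always sum to at most $1/2$.

For $i\in H$, let $\sigma_i(x)$ be the probability that $i$ withstands a random subset of $H$ containing each agent independently with probability $x$. An agent that withstands a set also withstands its subsets, so $\sigma_i$ is non-increasing. Let $\cE_i$ be the event that $i\in R$ and $i$ withstands $Z\cup R$. If $\cE_i$ occurs and $\ell\le k_i$, then $i$ is hired, because the agents hired earlier lie in $R-i$.

\subsection{Exact Incentives}

\begin{lemma}\label{lem:exact}
The policy is interim-safe.
\end{lemma}
\begin{proof}
In single-agent mode \eqref{eq:interim} holds in every realization. Consider team mode and fix $i$. Condition on $\cF=(X_0,X_1,t_i)$, which determines $H$, all levels, and the share that $i$ receives if hired. Assume $i\in H\cap X_3$, as otherwise $i$ is not hired.

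Each other agent of $H$ lies in $X_2$ or in $X_3$, independently and with equal probability. Given $\eps$, the set $Z$ thus samples $H-i$ at rate $\eps/2$, and $Z\cup R$ samples it at rate $\eps$. Independently of both, $i\in R$ with probability $\eps$. Hence
\begin{equation}\label{eq:Ei}
\Pr[\cE_i\mid\cF]=\frac1\eta\int_0^\eta x\,\sigma_i(x)\,dx,
\end{equation}
while
\[
\Pr[i\in T\mid\cF]\le\frac1\eta\int_0^\eta\eps\,\sigma_i(\eps/2)\,d\eps=\frac4\eta\int_0^{\eta/2}x\,\sigma_i(x)\,dx\le4\Pr[\cE_i\mid\cF].
\]
If $\cE_i$ occurs and $\ell=k_i$, then $i$ is hired and the final team satisfies $T\subseteq R^{\ge k_i}$. In this case $f(i\mid T-i)\ge\mu_i/4=2^{k_i}q_i/4$. As $\ell$ is independent of $\cE_i$,
\[
\E\big[f(i\mid T-i)\,\one[i\in T]\;\big|\;\cF\big]\ge2^{-k_i-1}\cdot\frac{2^{k_i}q_i}{4}\Pr[\cE_i\mid\cF]\ge\frac{q_i}{32}\Pr[i\in T\mid\cF].
\]
Multiplying by $32c_i/q_i$ gives \eqref{eq:interim} for an agent who knows the mode, $\cF$ and its offer. Our agent knows less.
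\end{proof}

\subsection{Lower Bounding the Reward}

The incentive argument needed no lower bound on $\sigma_i$. For the reward we need $\sigma_i(\eta)$ to be large on average. In the next two lemmas we fix $X_0$ with $\theta>0$, and write $m=\E[\mu(G)]$.

Let $G^{>k}$ be the agents of $G$ with level above $k$. An agent reached at level $k$ failed the test at level $k+1$, against a subset of $G^{>k}$. Therefore
\begin{equation}\label{eq:level}
f(i\mid G^{>k_i})<2\mu_i\quad\text{for all }i\in G\cup H,\qquad\text{and so}\qquad\mu(G)\le f(G)\le2\mu(G).
\end{equation}

\begin{lemma}\label{lem:average}
$\E\big[\sum_{i\in H}\mu_i\sigma_i(\eta)\big]\ge m/16$.
\end{lemma}
\begin{proof}
Given $X_0$, each remaining agent is in $X_1$ according to an independent fair coin. Reveal the coin of $i$ only when $i$ is reached. Let $d_i$ be the marginal contribution of $i$ to all agents reached before it. Both $\mu_i$ and $d_i$ are determined before the coin is revealed. Thus
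\[
\E[\mu(H)]=m,\qquad\E[d(H)]=\tfrac12\,\E[f(G\cup H)]\ge m/2 .
\]
Moreover, $\mu(H)-\mu(G)$ is the final value of a martingale with increments $\pm\mu_i$, so its second moment is $\E[\sum_{i\in G\cup H}\mu_i^2]\le2\beta m$. Also $\E[\mu(G)^2]\le2\beta m$. It follows that $\E[\mu(H)^2]\le8\beta m$.

Let $Y$ sample $H$ at rate $\eta$. Let $H^k$ and $Y^k$ be the agents of level $k$ in these sets, and let $W_k$ be the set of all reached agents of level above $k$. By submodularity,
\[
d(H^k)\le f(H^k\mid W_k)\le f(Y^k\mid W_k)+\sum_{i\in H^k\setminus Y}f(i\mid W_k\cup Y^k).
\]
By \eqref{eq:level}, the first term on the right is at most $2\mu(Y^k)$, and each summand is at most $2\mu_i$. Since $Y^{\ge k}\subseteq W_k\cup Y^k$, a summand is below $\mu_i/4$ unless $i$ withstands $Y$ or $\mu(Y)>\beta$. Summing over $k$,
\[
d(H)\le2\mu(Y)+\frac{\mu(H)}4+2\sum_{i\in H}\mu_i\,\one[i\text{ withstands }Y]+2\mu(H)\,\one[\mu(Y)>\beta].
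\]
By Markov's inequality applied to $Y$, the last term has expectation at most $2\eta\,\E[\mu(H)^2]/\beta\le16\eta m$. Taking expectations,
\[
\frac m2\le18\eta m+\frac m4+2\,\E\Big[\sum_{i\in H}\mu_i\sigma_i(\eta)\Big].
\]
The claim follows since $18\eta=1/8$.
\end{proof}

\begin{lemma}\label{lem:reward}
In team mode, $\E[f(T)]\ge\eta m/512$.
\end{lemma}
\begin{proof}
With probability $1/2$ we have $\ell=0$, and then every $i$ for which $\cE_i$ occurs is hired. List these agents by non-increasing level. The predecessors of $i$ lie in $R^{\ge k_i}-i$, so $i$ adds at least $\mu_i/4$ to them. Given $X_1$, an agent $i\in H$ lies in $X_3$ with probability $1/2$. By \eqref{eq:Ei} and the monotonicity of $\sigma_i$, we get $\Pr[\cE_i\mid X_1]\ge\eta\,\sigma_i(\eta)/4$. Hence $\E[f(T)]\ge\frac{\eta}{32}\,\E[\sum_{i\in H}\mu_i\sigma_i(\eta)]$, and Lemma~\ref{lem:average} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
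Given Lemma~\ref{lem:exact}, it remains to bound the utility. Let $v^\star=\max_iv_i$ and $\delta=2^{-15}/\gamma_0$, and assume $\OPT>0$. Single-agent mode earns $v^\star$ whenever the best agent is in $X_3$ and the second best is not, which has probability at least $7/64$. So we may assume $v^\star\le\delta\,\OPT$.

Let $S^\star$ be the optimal team, and let $L\subseteq S^\star$ be as in Lemma~\ref{lem:decomp}. Then $f(L)\ge\OPT/4$. Each $i\in L$ is cheap, so $f(i)\le2v_i\le2\delta\,\OPT$. We consider two events.

\emph{The estimate is good.} The sets $S^\star\cap X_0$ and $S^\star\setminus X_0$ have the same distribution. One of them has reward at least $f(S^\star)/2$, and by submodularity it needs no larger shares than in $S^\star$. So with probability at least $1/2$,
\[
\OPT/(2\gamma_0)\le\theta\le\OPT .
\]
In this event $\beta\ge2\delta\,\OPT$, and all agents of $L\setminus X_0$ are eligible.

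\emph{The sample is rich.} Let $L'=L\cap X_1$. Choose an additive $y\le f$ with $y(L)=f(L)$. Then $y(L')$ has mean $f(L)/4$. Since $y_i\le8\delta f(L)$, its variance is at most $2\delta f(L)^2$. By Chebyshev's inequality, with probability at least $1-128\delta\ge3/4$ we have $f(L')\ge f(L)/8\ge\OPT/32$.

Both events hold with probability at least $1/4$. We claim that $\mu(G)\ge\beta$ when they do. We have $\theta\le32f(L')$, so Lemma~\ref{lem:decomp}(b) gives $q(L')\le\sqrt{\theta f(L')}/8\le\frac34f(L')$. If the scan ended with $\mu(G)<\beta$, every $i\in L'\setminus G$ would have failed the test at level $0$, so that $f(i\mid G)<q_i$. By \eqref{eq:level} we would get
\[
2\beta>f(G)\ge f(L')-q(L')\ge\theta/128,
\]
contradicting $\beta=2^{-13}\theta$.

Thus $\E[\mu(G)]\ge\delta\,\OPT/2$, where we take $G=\emptyset$ if $\theta=0$. Since the shares sum to at most $1/2$, averaging Lemma~\ref{lem:reward} over $X_0$ shows that team mode earns $\Omega(\OPT)$.

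Finally, suppose that the order is fixed and the principal has a sample $A'$ of $A$. Draw the times $t_i$ artificially, and run the policy on
\[
J=\{i\in A':t_i\le7/8\}\cup\{i\in A:t_i>7/8\}.
\]
This set is distributed as $A$ and is independent of the times. The sets $X_0,X_1,X_2$ are known in advance, and the analysis never used the order within $X_3$. Both guarantees hold conditionally on $J$, and hence on average.
\end{proof}

\section{\boldmath A Characterization for XOS $f$}

We return to known priors and arbitrary menus. Fix $f$ and the sets $N_1,\dots,N_n$. Let $\rho(f)$ be the supremum of $\OPT/\SPOT$ over all costs and menu distributions. Let $\kappa(f)\ge1$ be the supremum of $P(b)/Q(b)$ over all positive weights, capacities $b$ and menu distributions. Instances with a zero numerator are ignored.

\begin{theorem}\label{thm:xos}
Let $f$ be XOS. With absolute constants:
\begin{enumerate}
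\item[(i)] On every instance, $\SAFE$ and $\SPOT$ are both $\Theta(V+\Gon)$, and $\OPT=\Theta(V+\Goff)$.
\item[(ii)] $\Omega(\kappa(f))\le\rho(f)\le O(\kappa(f)^2)$.
\end{enumerate}
\end{theorem}

The lower bounds in (i) are already proved. We bound $\SPOT$ and $\OPT$ from above in turn.

\subsection{Upper Bounds on Utility}

\begin{lemma}\label{lem:spot}
$\SPOT\le290V+48\Gon$.
\end{lemma}
\begin{proof}
Fix an on-the-spot equilibrium, let $L$ be as in Lemma~\ref{lem:decomp}, and let $F=\E[f(L)]$. Because play is on the spot, $L$ is an online rule. It uses cheap actions and has $\E[w(L)]\le\sqrt F$. If $F>0$, apply Lemma~\ref{lem:renewal} with $b=\sqrt F/5$, followed by \eqref{eq:plus} and \eqref{eq:gamma}:
\[
F\le6(Q(b)+M)\le12\Gon+\tfrac{12}{25}F+6M .
\]
So $F\le24\Gon+12M$. Now use Lemma~\ref{lem:decomp}(c) and $M\le12V$.
\end{proof}

\begin{lemma}\label{lem:prophet}
There is $\theta\ge0$ such that $\OPT\le2V+4\theta+4M$, and $P(b)\ge b\sqrt\theta/4-M$ for all $0<b\le\sqrt\theta$.
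\end{lemma}
\begin{proof}
For a set $K$ of agents, let $Y(K)$ be the largest $f(S)$ over profiles $S$ of cheap actions of agents in $K$ that satisfy $w(S)^2\le f(S)$. Let $\theta$ be a median of $Y([n])$.

Cut the agents into consecutive blocks, closing a block $K$ as soon as $Y(K)>\theta$. By independence, conditioned on the menus before it, a block is closed with probability at most $1/2$. So the expected number of blocks is at most $2$. Let $L$ be the set from Lemma~\ref{lem:decomp} for the prophet. By parts (a) and (b), the actions of $L$ in a block, apart from that of the agent who closes it, have value at most $\theta$. That agent's action is cheap, so its conditional expected value is at most $M$. Thus $\E[f(L)]\le2(\theta+M)$, and part (c) gives the first claim.

With probability at least $1/2$ there is a cheap profile $S$ with $y:=f(S)\ge\theta$ and $w(S)\le\sqrt y$. Split it greedily into at most $1+\sqrt y/b\le2\sqrt y/b$ pieces, each consisting of a set of weight at most $b$ and at most one more action. Some piece has value at least $b\sqrt y/2\ge b\sqrt\theta/2$. Taking expectations gives $P(b)+M\ge b\sqrt\theta/4$.
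\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xos}]
Lemmas~\ref{lem:single}, \ref{lem:potential} and~\ref{lem:spot} give
\[
\max\{V/2,\Gon\}\le\SAFE\le\SPOT\le290V+48\Gon,\qquad\OPT\ge\max\{V,\Goff\}.
\]
Suppose that $P(b)\le\kappa\,(2\Gamma+2b^2)$ for all $b$, for some $\kappa\ge1$ and $\Gamma\ge0$. Lemma~\ref{lem:prophet} with $b=\sqrt\theta/(16\kappa)$ yields
\[
\frac{\theta}{64\kappa}-M\le2\kappa\Gamma+\frac{\theta}{128\kappa}.
\]
So $\theta\le256\kappa^2\Gamma+128\kappa M$ (trivially so if $\theta=0$), and $\OPT=O(\kappa^2)(V+\Gamma)$. By \eqref{eq:gamma}, the supposition holds for $(\kappa,\Gamma)=(1,\Goff)$, which completes (i). It also holds for $(\kappa(f),\Gon)$, which gives the upper bound in (ii).

For the lower bound, take any knapsack instance, with weights $s_a$, capacity $1$, prophet value $P_0>0$ and online value $Q_0\le P_0$. Delete from the menus the actions with $s_a>1$. Define costs by $\sqrt{c_a}=b_0s_a$, where $b_0=\sqrt{P_0}/2$. Then $P(b_0)=P_0$ and $Q(b_0)=Q_0$, so $\OPT\ge\Goff\ge P_0/4$.

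Every single action fits in the knapsack, so $V\le\E[\max_{a\in A}f(a)]\le2Q_0$. By Lemma~\ref{lem:renewal} and \eqref{eq:plus}, $Q(b)\le3Q_0(1+b/b_0)$ for all $b$. Hence
\[
\sqrt{Q(b)}-b\le\sqrt{3Q_0}+\sqrt{3Q_0b/b_0}-b\le\sqrt{3Q_0}+\frac{3Q_0}{4b_0}\le\Big(\sqrt3+\frac32\Big)\sqrt{Q_0}.
\]
So $\Gon\le11Q_0$ and $\SPOT=O(Q_0)$. Therefore $\rho(f)=\Omega(P_0/Q_0)$.
\end{proof}

\subsection{Consequences and Tightness}

By Theorem~\ref{thm:xos}, a class of XOS rewards has constant-competitive on-the-spot policies if and only if $\kappa$ is bounded on it. When it does, the policies can be taken publicly interim-safe. Here are two such classes.

\begin{corollary}\label{cor:classes}
\begin{enumerate}
\item[(a)] If $f$ is submodular, then $\kappa(f)\le12$, for arbitrary menus.
\item[(b)] Let actions be binary, and let $f(S)=\max\{y(S'):S'\subseteq S,\ S'\in\mathcal I\}$ for a downward-closed family $\mathcal I$ and $y\ge0$. Suppose that, for all independent non-negative values, an online algorithm selects a member of $\mathcal I$ with a $1/\gamma$ fraction of the prophet's expected total value. Then $\kappa(f)\le6\gamma$.
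\end{enumerate}
\end{corollary}
\begin{proof}
Fix $b$, and let $C$ be the set of actions of weight at most $b$, so that $Q_C^+(b)\le3Q(b)$.

For (a), Lemma~\ref{lem:greedy} with $\lambda=6Q(b)/b$ gives $P(b)-\lambda b\le\lambda b$.

For (b), let $\lambda=P(b)/(2b)$. Give each active $i\in C$ the value $(y_i-\lambda\sqrt{c_i})^+$, and everyone else the value $0$. The prophet's value is at least $P(b)/2$. Run the assumed algorithm and keep only picks of positive value. This gives an online rule $R$ with
\[
\E[f(R)]\ge\frac{P(b)}{2\gamma}+\lambda\,\E[w(R)]\ge\frac{P(b)}{2\gamma}\Big(1+\frac{\E[w(R)]}b\Big).
\]
By Lemma~\ref{lem:renewal}, $Q_C^+(b)\ge P(b)/(2\gamma)$.
\end{proof}

For intersections of $k$ matroids one may take $\gamma=4k-2$~\cite{KW12}. This covers bipartite matchings, whose reward functions are in general not submodular. For (a), Proposition~\ref{prop:all} extends the constant ratio with arbitrary menus to every equilibrium and every timing, under the same tie-breaking proviso as before.

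\begin{proposition}
For every integer $r\ge2$ there is an XOS function with $\kappa(f)=O(r)$ and $\rho(f)=\Omega(r^2)$.
\end{proposition}
\begin{proof}
Take disjoint groups $C_j$ of $r^2$ agents with binary actions, and let
\[
f(S)=\max\Big\{\max_j|S\cap C_j|,\ |S|/r\Big\}.
\]
Since $|S|/r\le f(S)\le|S|$, Corollary~\ref{cor:classes}(a) applied to $|S|$ gives $\kappa(f)\le12r$.

Let every agent have cost $1/(4r^2)$ and be active with probability $r^{-3}$. Use so many groups that one is fully active with probability at least $1/2$. Hiring such a group takes a total share of $1/4$, so $\OPT\ge3r^2/8$.

An online rule of capacity $b$ picks at most $2rb$ agents. After its first pick in a group, at most $1/r$ further members of that group are active in expectation. So $\E[\max_j|R\cap C_j|]\le1+2b$, and $Q(b)\le1+4b$. This gives $\Gon\le4$. As $V\le1$, Lemma~\ref{lem:spot} gives $\SPOT=O(1)$.
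\end{proof}

\section{Averaging over Arrivals Is Necessary}

The policy of Theorem~\ref{thm:free} relies on secret coins, so it is natural to ask whether coins alone could suffice. In this section we show that they cannot, even for a principal who knows the prior. The policies considered here include all safe ones.

\begin{theorem}\label{thm:lb}
There are binary-action instances with coverage rewards on which every policy that is interim-safe for $I_i=(A,\alpha_i)$ has competitive ratio $\Omega(\sqrt{\log n/\log\log n})$.
\end{theorem}

\paragraph{Construction.}
The agents are the nodes of a complete $h^2$-ary tree with $h\ge2$ levels, so $h=\Theta(\log n/\log\log n)$. They arrive level by level, leaves first, and each is active with probability $1/h$. A node covers the leaves of its subtree, $f(S)$ is the fraction of leaves covered by $S$, and $c_i=f(i)^2/2$. Note that $\sum_if(i)=h$.

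\begin{proof}[Proof of Theorem~\ref{thm:lb}]
The prophet hires the active nodes that have no active proper ancestor, at shares $f(i)/2$. These sum to at most $1/2$, so $\OPT\ge(1-1/e)/2$.

Fix a policy as in the theorem, and call a hire \emph{modest} if $\alpha_i\le\sqrt h\,f(i)$. The other hires have $\sum f(i)\le1/\sqrt h$. Over the policy's coins, let $x_i(A)$ be the probability that $i$ is a modest hire. Let $y_i(A)$ be the probability that $i$ is hired and none of its proper ancestors is. A hired ancestor reduces the marginal contribution of $i$ to zero. Averaging \eqref{eq:interim} over modest offers therefore gives $c_ix_i(A)\le\sqrt h\,f(i)^2y_i(A)$, that is, $x_i(A)\le2\sqrt h\,y_i(A)$. The events counted by $y_i$ are disjoint along a root-to-leaf path $\pi$. So for every $A$ and $\pi$,
\begin{equation}\label{eq:path}
\sum_{i\in\pi}x_i(A)\le2\sqrt h .
\end{equation}

We apply \eqref{eq:path} to $A\cup\pi$ for a uniformly random path $\pi$, and show that the policy can barely detect the planted path. Node $i$ lies on $\pi$ with probability $f(i)$. Its ancestors arrive later and do not affect $x_i$. Let $\Lambda_i$ be the number of fully active paths from a child of $i$ to a leaf, divided by its expectation, with $\Lambda_i=1$ for a leaf. Planting a uniform path below $i$ multiplies the probability of each realization by $\Lambda_i$. Hence
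\[
\sum_if(i)\,\E[x_i(A\cup\{i\})\,\Lambda_i]\le2\sqrt h .
\]
The variable $\Lambda_i$ is a normalized generation size of a branching process whose offspring distribution has mean $h$ and variance at most $h$. Its variance is thus at most $\sum_{j\ge1}h^{-j}=1/(h-1)$. As $0\le x_i\le1$, removing the factor $\Lambda_i$ changes each expectation by at most $1/\sqrt{h-1}$. The policy's expected reward is therefore at most
\[
\frac1{\sqrt h}+\frac1h\sum_if(i)\,\E[x_i(A\cup\{i\})]\le\frac1{\sqrt h}+\frac1h\Big(2\sqrt h+\frac h{\sqrt{h-1}}\Big)=O\Big(\frac1{\sqrt h}\Big).\qedhere
\]
\end{proof}

\end{document}
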